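\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof that $(\RP^{2n-1},\xi_{std})$ has no exact filling for $n\ne 2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
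We give a short proof of Zhou's theorem that $(\RP^{2n-1},\xi_{std})$ has no exact filling unless $n$ is a power of $2$. It needs neither Floer theory nor gluing of holomorphic curves.
\end{abstract}

\maketitle

\section{Introduction}

Contact manifolds can be sorted by the kind of symplectic filling that they admit. Call a strong filling \emph{aspherical} if its symplectic form integrates to zero on every sphere. Then
$$\{\text{exactly fillable}\}\subseteq\{\text{aspherically fillable}\}\subseteq\{\text{strongly fillable}\}.$$
In dimension three, the outer two classes were separated by Ghiggini \cite{Gh}. In higher dimensions the basic example is $(\RP^{2n-1},\xi_{std})$, the quotient of the standard contact sphere by $\pm1$. It is strongly filled by the disk bundle of $\cO(-2)\to\CP^{n-1}$, and Eliashberg conjectured that it has no exact filling when $n\ge3$, see \cite[\S1]{Z1}. The purpose of this paper is to give a new proof of the following result.

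\begin{theorem}[Zhou \cite{Z1}]\label{thm:main}
If $n$ is not a power of $2$, then $(\RP^{2n-1},\xi_{std})$ has no aspherical filling, and hence no exact filling.
\end{theorem}

The proof in \cite{Z1} bounds the Betti numbers of a filling by means of filtered symplectic cohomology, its product, Viterbo transfer maps and neck-stretching. Ghiggini and Niederkr\"uger \cite{GN} gave a proof with holomorphic spheres for odd $n$. They use gluing to make a compactified moduli space into a $C^1$-manifold, and then study the homology classes of its nodal curves. Zhou \cite{Z2} later settled the conjecture for all $n\ge 3$, using symplectic cohomology of orbifolds and the secondary coproduct.

The only facts about holomorphic curves needed here are Gromov compactness, transversality for simple spheres, and positivity of intersections with a complex hypersurface. We cap a filling to a closed manifold $X$ containing a divisor $D=\CP^{n-1}$, and argue in two steps.

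Symplectic part: The lines through a point and a hyperplane of $D$ form a compact family which covers $X$ with degree one. Its total space splits into three pieces, each of which can be pushed into $D$ by sliding points along the curves. Therefore a product of three rational cohomology classes that vanish on $D$ is zero.

Topological part: Write $n=dm$, with $d$ a power of $2$ and $m$ odd. If $m\ge3$, the symplectic part lets us compute the Chern number $c_d(X)^m$ from the cap alone. The answer is half of an odd integer.

The cap, the moduli space, the description of its nodal curves and the count of curves through a point of $D$ are taken from \cite{GN}. We prove what we need of them below. Sliding along curves to a base point goes back to the Eliashberg--Floer--McDuff theorem \cite{M}, and the use of \v Cech cohomology and Lusternik--Schnirelmann theory on a compact moduli space goes back to Floer \cite{F} and Hofer \cite{H}. The mod $2$ computation of Chern classes is that of \cite{Z1}, while cup-length restrictions and non-integral characteristic numbers appear as obstructions in \cite{Z2}. What is new is the splitting into three pieces, and the observation that the weak information it provides is enough.

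The same symplectic input also handles almost all powers of $2$.

\begin{theorem}\label{thm:gen}
If $n=2^k$ with $k\ge4$, then $(\RP^{2n-1},\xi_{std})$ has no aspherical filling.
\end{theorem}

Our argument does not reach $n=4$ and $n=8$, for which we refer to \cite{Z2}.

\section{Proof of Theorem \ref{thm:main}}

Cohomology has rational coefficients unless stated otherwise. Let $n\ge2$ and let $W$ be an aspherical filling of $(\RP^{2n-1},\xi_{std})$, which we may take to be connected. Consider the weighted projective space
$$P=\{(y,w)\in\C^n\times\C : |y|^2+2|w|^2=R^2\}/S^1,\qquad t\cdot(y,w)=(ty,t^2w),$$
with its quotient K\"ahler structure. Its only singular point is $\{y=0\}$. The complement of this point is the total space of $\cO(2)$ over $D=\{w=0\}=\CP^{n-1}$. The slice $w>0$ identifies $P\setminus D$ symplectically with $\{|y|<R\}/\pm1$. The contact form on $\partial W$ is the one induced on the boundary of some star-shaped domain $\Omega\subset\C^n/\pm1$. Take $R$ so large that $\Omega\subset P\setminus D$, and replace $\Omega$ by $W$. This gives a closed symplectic manifold
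$$X=W\cup K,\qquad K=P\setminus\operatorname{int}\Omega,$$
in which $X\setminus D$ deformation retracts onto $W$. If $h\in H^2(D;\Z)$ is the hyperplane class and $\ell\in H_2(X;\Z)$ is the class of a line in $D$, then
\begin{equation}\label{eqn:chern}
c(X)|_D=(1+h)^n(1+2h),\qquad c_1(\ell)=n+2,\qquad D\cdot\ell=2.
\end{equation}
Let $I$ be the kernel of the restriction $H^*(X)\to H^*(D)$. All of the symplectic input is contained in the next statement.

\begin{proposition}\label{prop:key}
For all $a_1,a_2,a_3\in I$ we have $\int_Xa_1a_2a_3=0$.
\end{proposition}

We deduce the theorem from it first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=\frac12\PD[D]\in H^2(X)$. The normal bundle of $D$ is $\cO(2)$, and multiplication by $\PD[D]$ factors through restriction to $D$. Hence
\begin{equation}\label{eqn:x}
x|_D=h,\qquad xI=0,\qquad \int_Xx^n=\frac12\int_Dh^{n-1}=\frac12.
\end{equation}
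Write $n=dm$, where $d$ is a power of $2$ (possibly $1$) and $m\ge3$ is odd. Modulo $2$ we have
$$(1+h)^n(1+2h)\equiv(1+h^d)^m\equiv1+h^d+\cdots.$$
So $c_d(X)|_D=rh^d$ for an odd integer $r$, and $c_d(X)=rx^d+a$ in $H^*(X)$ with $a\in I$. By \eqref{eqn:x} and Proposition \ref{prop:key},
$$\int_Xc_d(X)^m=r^m\int_Xx^n+\int_Xa^m=\frac{r^m}{2}.$$
This is impossible, since Chern numbers are integers.
\end{proof}

It remains to prove Proposition \ref{prop:key}.

\subsection{Setup of the moduli space}

Fix a point $p\in D$ and a hyperplane $\Pi\subset D$ with $p\notin\Pi$. Let $J$ be a compatible almost complex structure on $X$ which agrees on $K$ with the complex structure of $P$. By a \emph{curve} we mean a stable $J$-holomorphic map of genus zero and class $\ell$ with two marked points, the first mapped to $p$ and the second into $\Pi$. We write $S^2=\C\cup\{\infty\}$.

\begin{proposition}\label{prop:curves}
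Every curve has one of the following forms.
\begin{enumerate}
\item It is a simple sphere $u$ with $u(0)=p$ and $u(\infty)\in\Pi$. Either $u$ is a line in $D$, or $u^{-1}(D)=\{0,\infty\}$.
\item It is a pair $(u,v)$ of simple spheres with $u(0)=p$, $u(\infty)=v(0)$ and $v(\infty)\in\Pi$. The sphere $u$ meets $D$ only at $0$, the sphere $v$ meets $D$ only at $\infty$, and both intersections are transverse.
\end{enumerate}
\end{proposition}

\begin{proof}
Every nonconstant component meets $D$, because $X\setminus D$ is aspherical. A component of degree $e$ inside $D$ has intersection number $2e$ with $D$. For any other nonconstant component, each intersection with $D$ counts positively, and counts $1$ only if it is transverse. Since $D\cdot\ell=2$ and the image contains $p$ and a point of $\Pi$, there are three possibilities for the nonconstant components:
\begin{itemize}
\item one line in $D$;
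\item one sphere meeting $D$ transversely at $p$ and at a point of $\Pi$, and nowhere else;
\item two spheres, each meeting $D$ once and transversely, one at $p$ and the other in $\Pi$.
\end{itemize}
All these spheres are somewhere injective, hence simple.

A maximal tree of constant components carries at most one marked point, as $p\notin\Pi$. By stability it would have to carry a marked point and be attached to two nonconstant components. These would then meet at a point of $D$, which they do not. So there are no constant components.
\end{proof}

We call curves of the second form \emph{broken}. The maps $u$ and $v$ are determined by the curve up to \emph{rescaling}, that is, up to the action of $\C^*$ on each domain.

Let $\bM$ be the space of stable maps as above with a third, unconstrained marked point, and let $\ev:\bM\to X$ be evaluation at that point. In the Gromov topology, $\bM$ is compact and metrizable and $\ev$ is continuous \cite[\S5.6]{MS}. As usual, we view an element of $\bM$ as a pair $(C,z)$, where $C$ is a curve and $z$ is an arbitrary point of its domain. (The case where $z$ is a marked point or the node corresponds to an extra constant component.)

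If $(C_j,z_j)\to(C,z)$, then by Proposition \ref{prop:curves} energy can concentrate only at the node of $C$, and only when the $C_j$ are unbroken. The definition of Gromov convergence \cite[\S5.5]{MS} therefore gives the following, after rescaling.
\begin{itemize}
\item[(G1)] We have $u_j\to u$ in $C^\infty_{loc}(\C)$. If $z$ lies in the part $\C$ of the domain of $u$, then $z_j$ eventually lies in the domain of $u_j$, and $z_j\to z$.
\item[(G2)] If all $C_j$ are broken, then so is $C$. Moreover $u_j\to u$ and $v_j\to v$ in $C^\infty(S^2)$, and $z_j\to z$ in $S^2\vee S^2$.
\end{itemize}

Let $\cM\subset\bM$ be the open subset where $C$ is unbroken and $z\ne0,\infty$. Rescaling so that $z=1$, we obtain
$$\cM=\{u:S^2\to X \mid \bar\partial_Ju=0,\ [u]=\ell,\ u(0)=p,\ u(\infty)\in\Pi\},\qquad \ev(u)=u(1).$$

We use the standard transversality theorem in the following form \cite[\S\S3.1, 3.2, 3.4, 6.2]{MS}. Let $J$ be generic on $\operatorname{int}W$. Then the tuples $(u_i)$ of simple spheres which have distinct images and all meet $\operatorname{int}W$ are regular, and form a manifold of local dimension $\sum(2n+2c_1(u_i))$. On this manifold, evaluation at finitely many prescribed distinct points of the domains is transverse to a prescribed submanifold of $X\times\dots\times X$.\footnote{The points need not be mapped into $W$. Restrict the universal linearized operator to vector fields vanishing at these points. An element of its cokernel vanishes near the injective points mapped into $\operatorname{int}W$, and hence everywhere, by unique continuation on the punctured spheres.} Spaces of regular spheres are canonically oriented \cite[Theorem 3.1.6]{MS}.

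\begin{proposition}\label{prop:dim}
For generic $J$, the space $\cM$ is an oriented manifold of dimension $2n$, and $\bM\setminus\cM$ is a countable union of manifolds of dimension at most $2n-2$.
\end{proposition}

\begin{proof}
If a sphere lies in $K\subset\cO(2)$, its intersection number with $D$ is twice the degree of its projection to $D$. So it is not a component of a broken curve. If it is an unbroken curve $u$, it projects isomorphically onto a line, and $u^*TX$ is an extension of $\cO(2)\oplus\cO(1)^{n-2}$ by $\cO(2)$. Then $H^1(u^*TX\otimes\cO(-2))=0$, which says that $u$ is regular and that evaluation at $(0,\infty)$ is a submersion at $u$. All other spheres meet $\operatorname{int}W$, so the transversality theorem applies to them.

The conditions at $p$, at $\Pi$ and at the node have codimensions $2n$, $4$ and $2n$. By \eqref{eqn:chern}, the parametrized unbroken curves, which make up $\cM$, and the parametrized broken curves form manifolds of dimensions
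$$2n+2(n+2)-2n-4=2n\qquad\text{and}\qquad 4n+2(n+2)-2n-4-2n=2n.$$
Modulo rescaling these become $2n-2$ and $2n-4$. An element of $\bM\setminus\cM$ is either an unbroken curve with $z\in\{0,\infty\}$, or a broken curve with $z$ arbitrary. The claim follows.
\end{proof}

From now on $J$ is generic. For $\bM$ and its subspaces we use \v Cech (equivalently, Alexander--Spanier) cohomology. It is homotopy invariant and agrees with singular cohomology on manifolds \cite[Chapter 6]{S}.

\begin{proposition}\label{prop:degree}
The map $\ev^*:H^{2n}(X)\to H^{2n}(\bM)$ is injective.
\end{proposition}

\begin{proof}
Choose $q\in D\setminus(\Pi\cup\{p\})$. A curve through $q$ meets $D$ in three distinct points, so by Proposition \ref{prop:curves} it is the line $L$ through $p$ and $q$. Hence $\ev^{-1}(q)$ is a single element $u\in\cM$.

A vector in the kernel of $d\ev$ at $u$ is a holomorphic section of
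$$u^*TX\cong TL\oplus\cO(1)^{n-2}\oplus\cO(2)$$
which vanishes at $0$ and $1$ and is tangent to $\Pi$ at $\infty$. Here the last summand is the normal bundle of $D$. The $\cO(1)$ components have two zeros, so they vanish. At $\infty$ the two remaining summands span a complement of $T\Pi$, so the section vanishes at $\infty$ too. These summands have degree $2$, so the section is zero. Thus $\ev$ is a local diffeomorphism at $u$. As $\bM$ is compact, there is an open ball $B\ni q$ such that $\ev^{-1}(B)\subset\cM$ is mapped diffeomorphically onto $B$.

By Proposition \ref{prop:dim}, the compact metrizable space $\bM\setminus\cM$ is a countable union of compact sets of dimension at most $2n-2$. By the sum theorem \cite[Chapter III]{HW}, it has covering dimension at most $2n-2$, so its cohomology vanishes in degrees $2n-1$ and $2n$. Therefore $H^{2n}_c(\cM)\to H^{2n}(\bM)$ is an isomorphism. Now $\ev^*$ is the composition
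$$H^{2n}(X)\cong H^{2n}_c(B)\cong H^{2n}_c(\ev^{-1}(B))\longrightarrow H^{2n}_c(\cM)\cong H^{2n}(\bM),$$
and the arrow is injective because $\cM$ is oriented.
\end{proof}

\subsection{Vanishing of triple products}

Let $S=\ev^{-1}(D)$. Let $T\subset\bM$ be the set of pairs $(C,z)$ for which $C=(u,v)$ is broken and $z$ lies in the domain of $v$, the node included. Both sets are closed, the second by (G2). Put
$$V=T\setminus S,\qquad U=\bM\setminus(S\cup T),$$
so that $\bM$ is the disjoint union of $S$, $V$ and $U$.

\begin{proposition}\label{prop:slide}
The restrictions of $\ev$ to $U$ and to $V$ are homotopic to the constant map to $p$.
\end{proposition}

\begin{proof}
For $(C,z)\in U$, the point $z$ lies in the domain of $u$ and is different from $0$ and $\infty$. As $t$ goes from $1$ to $0$, the point $u(tz)$ moves from $\ev(C,z)$ to $p$. It does not depend on the scaling of $u$, and it is continuous in $(C,z,t)$ by (G1).

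For $(C,z)\in V$, the point $z$ lies in the domain of $v$ and is different from $\infty$. In the same way, $v(tz)$ moves from $\ev(C,z)$ to $v(0)=u(\infty)$. To go on to $p$ we must choose a path from $\infty$ to $0$ in the domain of $u$. Fix once and for all a nonzero vector $\nu\in T_pX/T_pD$. Since $u$ is transverse to $D$ at $0$, its derivative there induces a complex linear isomorphism $\C\to T_pX/T_pD$. Exactly one rescaling of $u$ makes this isomorphism send $1$ to $\nu$. Using this parametrization, follow $u(t)$ as the real number $t$ goes from $\infty$ to $0$. Both stages are continuous in $(C,z,t)$ by (G2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We recall the basic step of Lusternik--Schnirelmann theory. Let $A$ be a closed subset of a compact metrizable space $Z$, and let $\alpha,\beta\in H^*(Z)$ satisfy $\alpha|_A=0$ and $\beta|_{Z\setminus A}=0$. Then $\alpha\beta=0$. Indeed, $\alpha$ vanishes on an open neighborhood $N$ of $A$ by tautness \cite[\S6.6]{S}, so $\alpha\beta$ lifts to $H^*(Z,N\cup(Z\setminus A))=0$.

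Let $\alpha_i=\ev^*a_i$. Since $a_i$ vanishes on $D$ and $p\in D$, the class $\alpha_i$ vanishes on $S$, and by Proposition \ref{prop:slide} also on $V$ and on $U$. Taking $(Z,A)=(S\cup T,S)$ shows that $\alpha_1\alpha_2$ vanishes on $S\cup T$. Taking $(Z,A)=(\bM,S\cup T)$ then shows that $\alpha_1\alpha_2\alpha_3=0$. By Proposition \ref{prop:degree}, the degree $2n$ part of $a_1a_2a_3$ is zero.
\end{proof}

\begin{remark}
Asphericity was used only in Proposition \ref{prop:curves}, and it cannot be dropped. For the filling $\cO(-2)$, the class $a$ dual to the zero section lies in $I$ and has $\int_Xa^n=(-2)^{n-1}$.
\end{remark}

\section{Generalizations}

When $n$ is a power of $2$, we replace the Chern number by its analogue in $K$-theory. We use the integrality theorem of Atiyah and Hirzebruch \cite{AH}: if $X$ is a closed almost complex manifold and $E\in K^0(X)$, then $\int_X\ch(E)\Td(X)$ is an integer.

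\begin{proof}[Proof of Theorem \ref{thm:gen}]
Suppose that there is an aspherical filling, and define $X$, $I$ and $x$ as before. Let $E=TX-\underline{\C}^n$. Since $TX|_D\oplus\underline{\C}\cong\cO(1)^n\oplus\cO(2)$ as topological bundles, we have
$$\ch(E)=F(e^x)+a,\qquad \Td(X)=\Big(\frac{x}{1-e^{-x}}\Big)^n\frac{2x}{1-e^{-2x}}+b,$$
where $a,b\in I$ and $F(t)=t^2+nt-n-1$. The series $F(e^x)$ is divisible by $x$, so it annihilates $a$ and $b$. Also $\int_Xa^3\Td(X)=0$ by Proposition \ref{prop:key}, as $I$ is an ideal. Using \eqref{eqn:x} and substituting $t=e^x$, we get
$$\int_X\ch(E^3)\Td(X)=\Res_{x=0}\frac{F(e^x)^3\,dx}{(1-e^{-x})^n(1-e^{-2x})}=\Res_{t=1}\frac{F(t)^3\,t^{n+1}\,dt}{(t-1)^{n+1}(t+1)}.$$
The left side is an integer. The last form has poles only at $1$, $-1$ and $\infty$. Its residue at $\infty$ is an integer, because numerator and denominator are integer polynomials and the denominator is monic. So the residue at $-1$ is an integer as well. Since $F(-1)=-2n$, this residue equals $-n^3/2^{n-2}$. For $n=2^k$ we conclude that $2^k-2\le3k$, which fails when $k\ge4$.
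\end{proof}

\end{document}
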